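\documentclass[12pt]{article}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{fullpage}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\title{Persistent oscillations in viscoelastic equations containing bi-stable stress}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the equation of one-dimensional viscoelasticity with inertia, fixed ends, and an N-shaped stress--strain relation. It is a basic model of phase transitions in solids, and the question of whether all its solutions converge to equilibria goes back to Andrews and Ball (1982). We give a necessary and sufficient condition for convergence. In particular, for the cubic stress $w^3-w$, non-convergent solutions exist if and only if the mean strain is zero. The oscillations come from the memory of material points, which act as non-ideal relays driven by a common stress.
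\end{abstract}

\section{Introduction}

Many solids can exist in two phases under the same stress. Ericksen \cite{Er} described this, for a bar, by a stress--strain relation $\sigma$ that increases, then decreases, and then increases again. The increasing branches represent stable phases, and the decreasing branch is unstable. If the material is viscous, each of its points responds to the stress like a non-ideal relay. It leaves the low-strain phase when the stress exceeds an upper threshold, leaves the high-strain phase when the stress falls below a lower threshold, and remembers its phase in between. Such a bar has a continuum of equilibria. Dissipation of energy makes the bar slow down, but does not by itself single out one of them.

The standard equation of motion is
\begin{equation}\label{eqVisco}
\rho u_{tt}=\big(\sigma(u_x)+u_{xt}\big)_x .
\end{equation}
For increasing $\sigma$, its solutions converge to the unique equilibrium \cite{GMM}. The non-monotone case was taken up by Dafermos \cite{Da}, Andrews \cite{An}, and Andrews and Ball \cite{AB}. If a load is prescribed at one end of the bar, the limit stress is known in advance, and Pego \cite{Pe87} proved that every solution converges strongly. Related models of microstructure were studied in \cite{BHJPS,FM}. If both ends are fixed, the limit stress is itself unknown. To show that it exists, Andrews and Ball imposed a nondegeneracy hypothesis, which forbids linear relations between the branches of $\sigma^{-1}$. This hypothesis fails for the two most common laws. The three roots of a cubic have a constant sum, and the branches of a piecewise linear law are affinely related. Whether convergence holds without the hypothesis was left open.

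The same difficulty arises for the viscous diffusion equation
\begin{equation}\label{eqDiff}
\rho w_t=\big(\sigma(w)+w_t\big)_{xx},
\end{equation}
for which Novick-Cohen and Pego \cite{NP} proved convergence under a hypothesis of the same kind. It also arises for the quasistatic equation
\begin{equation}\label{eqQuasi}
w_t=\int_0^1\sigma(w)\,dx-\sigma(w),
\end{equation}
which is obtained from \eqref{eqVisco} by dropping inertia and setting $w=u_x$. For \eqref{eqQuasi}, convergence holds if $w$ takes finitely many values \cite{Pe92} or under nondegeneracy \cite{BS}, and Ball and \c{S}eng\"ul \cite{BS} discussed the general case as an open problem. Park and Pego \cite{PP} then constructed non-convergent solutions of \eqref{eqQuasi} for a cubic and for a piecewise linear $\sigma$. In their solutions, ever smaller portions of material leave the unstable phase and cause a slow drift along a curve of equilibria. This is the closest earlier result.

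In \eqref{eqQuasi}, the total stress does not depend on $x$. Points with equal strains keep equal strains, so the bulk of the unstable phase can be represented by a single number. In \eqref{eqVisco} and \eqref{eqDiff}, each phase change makes the stress non-uniform, and this tends to split the unstable phase. A continuum of unstable directions must then be controlled for all time. We are not aware of an earlier non-convergent solution of either equation.

The goal of this work is to settle the convergence problem for \eqref{eqVisco} with fixed ends, for every N-shaped $\sigma\in C^2$ and every $\rho>0$. We show that a non-convergent solution exists if and only if a convex combination of the three branches, with positive weights, equals the mean strain on some interval of stresses. In that case the mean stress can follow any sufficiently slow prescribed motion within this interval. The construction also gives non-convergent solutions of \eqref{eqDiff}. For \eqref{eqQuasi}, it extends the two examples of \cite{PP} to a complete criterion.

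Our approach resembles, and takes some terminology from, the work of Gurevich and Rachinskii \cite{GR} on pattern formation in a population of relays with a common input. There, the input moves in the direction dictated by the relays that hold the majority of the mass. Successive groups of relays hold the majority during successive observation intervals, each long enough for a small drift to carry the input across its range. The resulting fronts are \emph{immortal}, that is, they cannot be erased later. In the bar, the relays are the material points and the common input is the mean stress. The stable phases are immortal, and the deciding majority is taken among the points that have yet to switch. To produce oscillations, we prescribe a switching moment for each point so that this majority alternates. To prove convergence, we show that immortality prevents it from alternating.

Several ingredients are borrowed. The drift mechanism in the quasistatic case is due to \cite{PP}, and our slow variable plays the role of the phase ratio used there. The change of variables in Section~\ref{secModel} is from \cite{An,Pe87}. Unstable points are selected as in the Lyapunov--Perron method, and Lemma~\ref{lFractions} follows the argument of \cite{AB,NP}.

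The paper has the following structure. Section~\ref{secModel} describes the model, and Section~\ref{secMain} states the results. Section~\ref{secAux} treats three auxiliary problems. In Section~\ref{secProof1}, we couple them to construct oscillating solutions. Section~\ref{secProof2} proves convergence in all other cases, and Section~\ref{secProof3} deals with \eqref{eqDiff} and \eqref{eqQuasi}.

\section{Model description}\label{secModel}

\subsection{Model assumptions}

We study \eqref{eqVisco} for $x\in(0,1)$ and $t>0$ under the following assumptions.

\begin{enumerate}
\item The bar has density $\rho>0$ and strain $w=u_x$. The total stress is $\sigma(w)+w_t$, the viscosity being scaled to $1$.

\item The ends are fixed: $u(0,t)=0$ and $u(1,t)=M$. Thus $M\in\bbR$ is the mean strain.

\item The function $\sigma\in C^2(\bbR)$ is \emph{N-shaped}. This means that $\sigma(w)\to\pm\infty$ as $w\to\pm\infty$ and that, for some $b_1<b_3$,
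$$
\sigma'>0\ \text{ on } (-\infty,b_1)\cup(b_3,\infty),\qquad \sigma'<0\ \text{ on }(b_1,b_3).
$$
\end{enumerate}

The switching thresholds are $s_-=\sigma(b_3)$ and $s_+=\sigma(b_1)$. We denote by $z_1,z_2,z_3$ the inverses of $\sigma$ on $(-\infty,b_1]$, $[b_1,b_3]$, and $[b_3,\infty)$, respectively. On $(s_-,s_+)$, they are of class $C^2$ and satisfy
\begin{equation}\label{eqBranches}
z_1<z_2<z_3,\qquad z_1'>0,\quad z_2'<0,\quad z_3'>0 .
\end{equation}

\subsection{Rigorous model setting}

We write $\|\cdot\|_m$ for the norm of $L^m=L^m(0,1)$ and set
$$
\overline f=\int_0^1 f\,dx,\qquad \widehat f_n=\int_0^1 f(x)\cos(n\pi x)\,dx,\qquad \mu_n=\pi^2n^2 .
$$
Let $p$ be the primitive of the velocity with zero mean, so that $p_x=u_t$. The problem takes the form
\begin{equation}\label{eqSystem}
\left\{
\begin{aligned}
&w_t=p_{xx},\qquad \rho p_t=p_{xx}+\sigma(w)-\overline{\sigma(w)},\\
&p_x|_{x=0}=p_x|_{x=1}=0,\qquad \overline p=0,\qquad \overline w=M .
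\end{aligned}\right.
\end{equation}
The function $u$ is recovered as $u(x,t)=\int_0^x w(y,t)\,dy$.

\begin{definition}
A \emph{solution} is a pair $(w,p)$ satisfying \eqref{eqSystem} for $t>0$ and such that
$$
\begin{aligned}
w&\in C([0,\infty);L^\infty)\cap C^1((0,\infty);L^\infty),\\
p&\in C([0,\infty);H^1)\cap C^1((0,\infty);L^\infty)\cap C((0,\infty);W^{2,\infty}).
\end{aligned}
$$
A solution \emph{converges} if $w(\cdot,t)$ has a limit as $t\to\infty$, almost everywhere and in each $L^m$ with $m<\infty$.
\end{definition}

We split the total stress into its mean $s(t)=\overline{\sigma(w)}$ and its fluctuation $P=\rho p_t$. The function $P$ is continuous for $t>0$, has zero mean, and
\begin{equation}\label{eqRelay}
w_t=s(t)+P(x,t)-\sigma(w).
\end{equation}
For almost every $x$, this is an ordinary differential equation for $w(x,\cdot)$.

\subsection{Well-posedness}

In the variables $p$ and $q=w-\rho p$, system \eqref{eqSystem} is a semilinear heat equation coupled with the equation $q_t=s-\sigma(w)$. It has a unique global solution for all initial data $u(\cdot,0)\in W^{1,\infty}$ satisfying the boundary conditions and $u_t(\cdot,0)\in L^2$; see \cite{An,AB,Pe87}, and \cite{Lu} for the semigroup theory. Our proofs do not rely on this fact. They do use the following properties, which are essentially contained in \cite{AB,Pe87} and are proved in Section~\ref{secRelax} for completeness.

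\begin{theorem}\label{thRelax}
For every solution,
\begin{enumerate}
\item $\sup_{t\ge0}\|w(\cdot,t)\|_\infty<\infty$;
\item the functions $\|w_t\|_2$ and $\|P\|_\infty$ belong to $L^2(1,\infty)$ and tend to zero as $t\to\infty$;
\item $\sigma(w(x,t))-s(t)\to0$ as $t\to\infty$ for almost every $x$.
\end{enumerate}
\end{theorem}

In particular, the velocity tends to zero uniformly, and the limit of a convergent solution is an equilibrium.

\section{Main results}\label{secMain}

\begin{definition}
The mean strain $M$ is \emph{degenerate} if there are a nonempty open interval $I\subset(s_-,s_+)$ and numbers $\lambda_1,\lambda_2,\lambda_3>0$ with sum $1$ such that
\begin{equation}\label{eqDeg}
\lambda_1z_1(\gamma)+\lambda_2z_2(\gamma)+\lambda_3z_3(\gamma)=M\quad\text{for all }\gamma\in I .
\end{equation}
\end{definition}

\begin{theorem}\label{t1}
Let $M$ be degenerate, and let $\rho>0$. Let $\vartheta\in C^1[2,\infty)$ take values in a compact subset of $I$ and satisfy $\dot\vartheta(t)=O(1/(t\ln t))$. Then there exist a solution, with $w$ and $w_t$ continuous on $[0,1]\times[0,\infty)$, and a partition of $[0,1]$ into sets $\Omega_1,\Omega_2,\Omega_3$ of measures $\lambda_1,\lambda_2,\lambda_3$ such that, as $t\to\infty$,
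\begin{equation}\label{eqAsymp}
s(t)=\vartheta(t)+O\Big(\frac1{\ln t}\Big),\qquad
\sum_{j=1}^3\int_{\Omega_j}\big|w(x,t)-z_j(s(t))\big|\,dx=O\Big(\frac1t\Big).
\end{equation}
\end{theorem}

For example, take $[\alpha,\beta]\subset I$ with $\alpha<\beta$ and
$$
\vartheta(t)=\frac{\alpha+\beta}2+\frac{\beta-\alpha}2\,\sin\ln\ln t .
$$
At the observation moments $t_i=\exp\exp(\pi/2+\pi i)$, the mean stress is alternately close to $\beta$ and to $\alpha$. The integral $\int_{\Omega_1}w\,dx=\lambda_1z_1(s(t))+o(1)$ has no limit, so the strain does not converge even weakly. Its limit points in $L^1$ form the arc of equilibria equal to $z_j(\gamma)$ on $\Omega_j$, where $\gamma\in[\alpha,\beta]$. The initial displacement and velocity of this solution are continuously differentiable.

Degeneracy is the only obstruction to convergence.

\begin{theorem}\label{t2}
If $M$ is not degenerate, then every solution converges, for every $\rho>0$.
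\end{theorem}

Unlike the hypothesis of \cite{AB}, this condition allows linear relations between two of the branches.

\begin{corollary}
Let $\sigma$ be real analytic. Then a non-convergent solution exists if and only if $z_1+z_2+z_3=3M$ on $(s_-,s_+)$. For $\sigma(w)=w^3-w$, this happens if and only if $M=0$.
\end{corollary}

\begin{proof}
We must show that \eqref{eqDeg} forces $\lambda_1=\lambda_2=\lambda_3$ (cf.\ \cite{BS}). By analyticity, \eqref{eqDeg} holds on all of $(s_-,s_+)$. Near $b_1$, we have $s_+-\sigma=h^{2m}$, where $m\ge1$, $h$ is analytic, $h(b_1)=0$, and $h'(b_1)>0$. Hence $z_1'\to\infty$ and $z_2'/z_1'\to-1$ as $\gamma\to s_+$, while $z_3'$ stays bounded. Differentiating \eqref{eqDeg} gives $\lambda_1=\lambda_2$. The same argument at $s_-$ gives $\lambda_2=\lambda_3$.
\end{proof}

Without analyticity, there can be an interval of degenerate values. For the trilinear law with rounded corners, $z_1=\gamma-1$, $z_2=-\gamma$, and $z_3=\gamma+1$ near $\gamma=0$. Taking $\lambda_2=1/2$, we see that every $M\in(-1/2,1/2)$ is degenerate.

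Our last result concerns the two related equations. In both, we set $s=\overline{\sigma(w)}$ and require $\overline w=M$.

\begin{theorem}\label{t3}
Theorem~$\ref{t1}$ remains true for equation \eqref{eqDiff} with the boundary conditions $(\sigma(w)+w_t)_x=0$ at $x=0,1$. Theorems~$\ref{t1}$ and~$\ref{t2}$ both remain true for solutions $w\in C^1([0,\infty);L^\infty)$ of equation \eqref{eqQuasi}.
\end{theorem}

\section{Slowly driven relays}\label{secAux}

\subsection{Terminology}

We say that a point $x$ is in \emph{state} $1$ if $w\le b_1$, in state $2$ if $b_1<w<b_3$, and in state $3$ if $w\ge b_3$. Adapting the language of \cite{GR}, we call a state \emph{immortal} on a time interval if no point can leave it during that interval. Set
$$
D_1=[z_1(s_-),b_1],\qquad D_2=[b_1,b_3],\qquad D_3=[b_3,z_3(s_+)].
$$

\begin{lemma}\label{lImmortal}
Consider the equation $\dot y=S(t)-\sigma(y)$ on a time interval, with $S$ continuous. If $S<s_+$, then state $1$ is immortal. If $S>s_-$, then state $3$ is immortal. If both inequalities hold, then $D_1$ and $D_3$ are forward invariant and $D_2$ is backward invariant.
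\end{lemma}

\begin{proof}
The right-hand side equals $S-s_+$ at $y=b_1$ and at $y=z_3(s_+)$. It equals $S-s_-$ at $y=b_3$ and at $y=z_1(s_-)$.
\end{proof}

Let $J\subset(s_-,s_+)$ be a compact interval. Since $\sigma$ is strictly monotone on $D_j$ and $\sigma'\ne0$ on $z_j(J)$, compactness yields $\kappa>0$ such that
\begin{equation}\label{eqQuot}
(-1)^{j+1}\,\frac{\sigma(y)-\sigma(a)}{y-a}\ge\kappa\quad\text{for } y\in D_j,\ a\in z_j(J),\ j=1,2,3 .
\end{equation}
For $y=a$, the quotient means $\sigma'(a)$. The same holds, with another $\kappa$, if $D_j$ is replaced by any compact subset of the range of $z_j$.

\subsection{Switching schedule}

Until the end of Section~\ref{secProof1}, the assumptions of Theorem~\ref{t1} are in force. Fix a compact interval $J\subset I$ whose interior contains the closure of the range of $\vartheta$. We use a large parameter $L$ and a parameter $\delta\in(0,1]$. In this section, the positive constants $c$, $C$, those in $O(\cdot)$, and the lower bounds on $L$ depend only on $\sigma$, $\lambda_j$, $J$, and $\vartheta$.

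For $t\ge0$, set
$$
\ep(t)=\frac1{t+L},\qquad \eta(t)=\frac1{\ln(t+L)},\qquad \omega=\ep\eta,\qquad \theta(t)=\vartheta(t+L).
$$
Then $\dot\theta=O(\omega)$ and $\ep^2\le (L^{-1}\ln L)\,\omega\le\omega$. Both $h=\omega$ and $h=\ep^2$ satisfy $|\dot h|\le 2h/L$. Hence, for any $k\ge4/L$,
\begin{equation}\label{eqSlow}
e^{-kt}h(0)\le h(t),\qquad \int_0^\infty e^{-k|t-\tau|}h(\tau)\,d\tau\le\frac4k\,h(t).
\end{equation}

We now prescribe the measures $m_1(t)$ and $m_3(t)$ of the sets of points that will switch after the moment $t$ from state $2$ to states $1$ and $3$:
$$
m_1=\ep\,\big(z_3(\theta)-z_2(\theta)\big),\qquad m_3=\ep\,\big(z_2(\theta)-z_1(\theta)\big).
$$
We have $c\ep\le m_j\le C\ep$ and $\dot m_j=-\ep m_j+O(\eta\ep^2)$. So, for large $L$,
\begin{equation}\label{eqmdot}
-C\ep^2\le\dot m_j<0,\qquad j=1,3 .
\end{equation}
The scheduled measures of the three states are
$$
\ell_1=\lambda_1-m_1,\qquad \ell_2=\lambda_2+m_1+m_3,\qquad \ell_3=\lambda_3-m_3 .
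$$
They sum to $1$ and are bounded below by $c$ for large $L$. By \eqref{eqDeg}, for $\gamma\in J$,
\begin{equation}\label{eqG}
G(\gamma,t):=\sum_j\ell_j(t)z_j(\gamma)-M=m_1(t)\,(z_2-z_1)(\gamma)-m_3(t)\,(z_3-z_2)(\gamma).
\end{equation}
Thus $G$ is a weighted balance between the two groups that have yet to switch. We shall see that its sign gives the direction in which the stress drifts. By the choice of $m_j$ and by \eqref{eqBranches},
\begin{equation}\label{eqGsign}
G(\theta(t),t)=0,\qquad -C\ep\le\partial_\gamma G\le-c\ep .
\end{equation}

Next, we distribute the switchings along the bar. Put
$$
\Omega_1=[0,\lambda_1),\qquad \Omega_2=[\lambda_1,1-\lambda_3],\qquad \Omega_3=(1-\lambda_3,1],
$$
and let $\xi(x)$ be the distance from $x$ to $\Omega_2$. For $x\in\Omega_j$, $j=1,3$, define the switching moment $T(x)$ and a cutoff $\chi(x)$ by
$$
\begin{aligned}
&m_j(T(x))=\xi(x), &&\chi(x)=1 &&\text{if }\xi(x)\le m_j(0),\\
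&T(x)=0, &&\chi(x)=\max\{0,\,1-L^2(\xi(x)-m_j(0))\} &&\text{otherwise}.
\end{aligned}
$$
On $\Omega_2$, set $T=\infty$ and $\chi=0$. The function $T:[0,1]\to[0,\infty]$ is continuous, and $\chi$ is continuous on $\Omega_1\cup\Omega_3$. The \emph{scheduled state} of a point $x\in\Omega_j$ is $R(x,t)=2$ for $t<T(x)$ and $R(x,t)=j$ for $t\ge T(x)$. The set $\{x:R(x,t)=j\}$ has measure $\ell_j(t)$.

\subsection{Setting of auxiliary problems}

Let $\cK$ be the set of pairs $(P,r)\in C([0,1]\times[0,\infty))\times C^1[0,\infty)$ such that
\begin{equation}\label{eqK}
|P|\le\delta\omega,\qquad \overline P=0,\qquad |r|\le\omega,\qquad |\dot r|\le\omega .
\end{equation}
Convergence in $\cK$ means locally uniform convergence of $P$, $r$, and $\dot r$. Fix $(P,r)\in\cK$. The first two problems produce a mean stress and a strain from this pair.

\medskip
{\bf Problem 1} (strains $a_1,a_2,a_3$ of the three phases):
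\begin{equation}\label{eqP1}
\left\{
\begin{aligned}
&\dot a_j=s-\sigma(a_j),\qquad s=\sum_i\big(\ell_i\,\sigma(a_i)-\dot\ell_i\,a_i\big)-\dot r,\\
&a_j(0)=z_j(\theta(0))-r(0).
\end{aligned}\right.
\end{equation}
The definition of $s$ makes $\sum_j\ell_ja_j+r$ constant. Since $G(\theta(0),0)=0$, we get
\begin{equation}\label{eqConstraint}
\sum_j\ell_j(t)a_j(t)+r(t)=M .
\end{equation}

{\bf Problem 2} (individual points), with $s$ taken from Problem 1:
\begin{equation}\label{eqP2}
\left\{
\begin{aligned}
&w_t=s(t)+P(x,t)-\sigma(w), && t\ge0,\\
&w(x,T(x))=\chi(x)\,b_j+(1-\chi(x))\,a_j(0), && x\in\Omega_j,\ j=1,3,\\
&w(x,t)\in D_2\ \text{ for all } t\ge0, && x\in\Omega_2 .
\end{aligned}\right.
\end{equation}
If $T(x)>0$, the second line says that $w(x,T(x))=b_j$. The initial strain is not given in advance but is determined by these conditions.

\medskip
{\bf Problem 3} (stress fluctuation), for a bounded continuous function $f$:
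$$
\rho Q_t=Q_{xx}+\rho\,(f-\overline f),\qquad Q_x|_{x=0}=Q_x|_{x=1}=0,\qquad Q|_{t=0}=0 .
$$
By its solution we mean the series
\begin{equation}\label{eqH}
Hf(x,t)=2\sum_{n=1}^\infty\cos(n\pi x)\int_0^te^{-\mu_n(t-\tau)/\rho}\,\widehat f_n(\tau)\,d\tau .
\end{equation}

\subsection{Estimates for Problems 1, 2, and 3}

We first show that the stress follows the schedule.

\begin{lemma}\label{lP1}
For large $L$, Problem~$1$ has a global solution, and
\begin{equation}\label{eqP1est}
s\in J,\qquad a_j\in z_j(J),\qquad |s-\theta|\le C\eta,\qquad |\dot a_j|\le C\omega .
\end{equation}
The functions $a_j$ and $s$ depend continuously on $(P,r)\in\cK$ in the locally uniform topology.
\end{lemma}

\begin{proof}
Set $\zeta_j=\sigma(a_j)$ and $d_j=\zeta_j-s=-\dot a_j$. At $t=0$, the numbers $\zeta_j$ and $s$ equal $\theta+O(\omega)$. Let $[0,t_*)$ be the maximal interval on which the solution exists, $s$ and $a_j$ lie in the interiors of $J$ and $z_j(J)$, and $|d_j|<\ep$ for all $j$. For large $L$, we have $t_*>0$. We work on this interval, where $a_j=z_j(\zeta_j)$.

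Put $k_j=\int_0^1z_j'(s+\nu d_j)\,d\nu$, so that $a_j-z_j(s)=k_jd_j$. Then $k_1,-k_2,k_3\in[c,C]$ and $k_j=z_j'(\zeta_j)+O(\ep)$. The definition of $s$ and \eqref{eqmdot} give
\begin{equation}\label{eqd1}
\sum_j\ell_jd_j=\sum_j\dot\ell_ja_j+\dot r=O(\omega),
\end{equation}
while \eqref{eqG} and \eqref{eqConstraint} give
\begin{equation}\label{eqd2}
\sum_j\ell_jk_jd_j=-r-G(s,t).
\end{equation}

{\it The slow variable.} Let
$$
\Phi(t)=\sum_j\lambda_j\int_{\theta(t)}^{\zeta_j(t)}z_j'(\gamma)^2\,d\gamma .
$$
Then $\Phi=A(t)(s-\theta)+O(\ep)$ with $A\in[c,C]$. We have $z_j'(\zeta_j)\dot\zeta_j=\dot a_j=-d_j$ and $\lambda_jz_j'(\zeta_j)=\ell_jk_j+O(\ep)$. Therefore, by \eqref{eqd2},
$$
\dot\Phi=-\sum_j\lambda_jz_j'(\zeta_j)d_j+O(\omega)=-\sum_j\ell_jk_jd_j+O(\omega)=G(s,t)+O(\omega).
$$
By \eqref{eqGsign}, $G(s,t)=-B(t)\ep\,(s-\theta)$ with $B\in[c,C]$. Hence $\dot\Phi=-(B/A)\ep\Phi+O(\omega)$. Since the derivative of $1/\eta$ is $\ep$, this gives
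$$
\frac{d}{dt}\,\frac\Phi\eta=-\Big(\frac BA-\eta\Big)\ep\,\frac\Phi\eta+O(\ep).
$$
For large $L$, the expression in parentheses is bounded below by a positive constant. As $\Phi(0)=O(\omega(0))$, we conclude that $|\Phi|\le C\eta$. Consequently,
\begin{equation}\label{eqTrack}
|s-\theta|\le C\eta,\qquad |G(s,t)|\le C\omega .
\end{equation}

{\it The fast variable.} Subtract $k_2$ times \eqref{eqd1} from \eqref{eqd2} and use \eqref{eqTrack}:
$$
\ell_1(k_1-k_2)\,d_1+\ell_3(k_3-k_2)\,d_3=O(\omega).
$$
Both coefficients lie in $[c,C]$. Setting $y=d_1-d_3=\zeta_1-\zeta_3$, we obtain
$$
d_1=\nu y+O(\omega),\qquad d_3=-(1-\nu)y+O(\omega)
$$
for some $\nu=\nu(t)\in(0,1)$. Hence
$$
\dot y=-\sigma'(a_1)d_1+\sigma'(a_3)d_3=-\big(\nu\sigma'(a_1)+(1-\nu)\sigma'(a_3)\big)y+O(\omega).
$$
The expression in parentheses is at least $\kappa$, and $y(0)=O(\omega(0))$. By \eqref{eqSlow}, $y=O(\omega)$. Thus $d_1$ and $d_3$ are $O(\omega)$, and so is $d_2$ by \eqref{eqd1}.

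For large $L$, these estimates keep $|d_j|\le\ep/2$ and keep $s$ and $\zeta_j$ in a fixed compact subset of the interior of $J$. Therefore $t_*=\infty$. The last assertion is the usual continuous dependence for ordinary differential equations.
\end{proof}

Next, we show that most points stay close to the strain of their scheduled state.

\begin{lemma}\label{lP2}
For large $L$, Problem~$2$ has a unique solution. It satisfies $w(x,t)\in D_{R(x,t)}$ and
\begin{gather}
\int_0^1\big|w(x,t)-a_{R(x,t)}(t)\big|\,dx\le C(\delta\omega+\ep^2),\label{eqP2a}\\
\|w_t\|_1\le C\omega .\label{eqP2b}
\end{gather}
The functions $w$ and $w_t$ are continuous, are bounded by $C$, and depend continuously on $(P,r)\in\cK$ in the locally uniform topology.
\end{lemma}

\begin{proof}
For large $L$, we have $s_-<s+P<s_+$, so Lemma~\ref{lImmortal} applies. For $x\in\Omega_j$, $j=1,3$, we solve the equation forward and backward from $T(x)$. The solution lies in $D_j$ for $t\ge T(x)$ and in $D_2$ for $t<T(x)$. For $x\in\Omega_2$, the solutions with $w(x,n)=b_1$ lie in $D_2$ on $[0,n]$. A subsequence converges, as $n\to\infty$, to a solution that lies in $D_2$ for all $t\ge0$.

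While $w\in D_j$, the difference $e=w-a_j$ satisfies $e_t=P-k(x,t)e$, where $k$ is the quotient in \eqref{eqQuot}. Thus $k\ge\kappa$ for $j=1,3$ and $k\le-\kappa$ for $j=2$. We integrate from $T(x)$ to $t$, or from infinity if $x\in\Omega_2$. Using \eqref{eqSlow}, we get
\begin{equation}\label{eqPointwise}
\big|w(x,t)-a_{R(x,t)}(t)\big|\le C\chi(x)e^{-\kappa|t-T(x)|}+C\delta\omega(t),
\end{equation}
where the first term is zero on $\Omega_2$.

In particular, the difference of two solutions for the same $x\in\Omega_2$ tends to zero. Its absolute value is nondecreasing, because $\sigma$ decreases on $D_2$. This proves uniqueness.

For $j=1,3$, the change of variables $\xi(x)=m_j(\tau)$, together with \eqref{eqSlow} and \eqref{eqmdot}, gives
$$
\int_{\Omega_j}\chi\,e^{-\kappa|t-T|}\,dx\le\int_0^\infty e^{-\kappa|t-\tau|}\,|\dot m_j(\tau)|\,d\tau+L^{-2}e^{-\kappa t}\le C\ep(t)^2 .
$$
Hence \eqref{eqPointwise} implies \eqref{eqP2a}. Estimate \eqref{eqP2b} follows from \eqref{eqP1est}, \eqref{eqP2a}, and the identity $w_t=P+\dot a_j+\sigma(a_j)-\sigma(w)$ with $j=R(x,t)$.

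Finally, let $x_n\to x$, let $(P_n,r_n)\to(P,r)$ in $\cK$, and let $w_n$ be the corresponding solutions. The functions $w_n(x_n,\cdot)$ are uniformly bounded and uniformly Lipschitz. Any locally uniform limit of a subsequence solves the first equation of \eqref{eqP2} at the point $x$. If $x\notin\Omega_2$, the limit satisfies the second line of \eqref{eqP2} by the continuity of $T$ and $\chi$. If $x\in\Omega_2$, then $T(x_n)\to\infty$, so the limit satisfies the third line. By uniqueness, $w_n(x_n,\cdot)\to w(x,\cdot)$ locally uniformly. This proves both continuity assertions for $w$. Those for $w_t$ follow from the equation.
\end{proof}

\begin{lemma}\label{lP3}
Let $0<\rho\le1$. The function $Hf$ is continuous and has zero mean. If $\|f(\cdot,t)\|_1\le\omega(t)$ for all $t$, then $|Hf|\le2\rho\omega$. On any uniformly bounded set of functions $f$, the operator $H$ is continuous in the locally uniform topology and has an equicontinuous image.
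\end{lemma}

\begin{proof}
The $n$th term in \eqref{eqH} is bounded by $2\rho\mu_n^{-1}\sup|f|$. It is Lipschitz in $(x,t)$, with a constant depending only on $n$, $\rho$, and $\sup|f|$. Since $\sum_n\mu_n^{-1}=1/6$, this gives all the assertions except the estimate. If $\|f\|_1\le\omega$, then \eqref{eqSlow} bounds the $n$th term by $8\rho\mu_n^{-1}\omega(t)$, and the estimate follows by summation.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{secProof1}

\subsection{Coupling Problems 1, 2, and 3}

Given $(P,r)\in\cK$, let $a_j$, $s$, and $w$ solve Problems 1 and 2. Define $\cT(P,r)=(\tilde P,\tilde r)$ by
\begin{equation}\label{eqT}
\tilde P=H\big[\sigma'(w)w_t\big],\qquad \tilde r=\overline w-\sum_j\ell_ja_j .
\end{equation}

\begin{lemma}\label{lFixed}
There are $\delta$, $L$, and $\rho_0>0$ such that $\cT$ has a fixed point in $\cK$ for every $\rho\in(0,\rho_0]$.
\end{lemma}

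\begin{proof}
Since $\{R=j\}$ has measure $\ell_j$, we have $\tilde r=\int_0^1(w-a_R)\,dx$. Differentiating \eqref{eqT} and using $\overline P=0$, we find
\begin{equation}\label{eqrdot}
\frac{d\tilde r}{dt}=\sum_j\ell_j\sigma(a_j)-\overline{\sigma(w)}-\sum_j\dot\ell_ja_j
=\int_0^1\big(\sigma(a_R)-\sigma(w)\big)\,dx-\sum_j\dot\ell_ja_j .
\end{equation}
By \eqref{eqmdot} and Lemmas~\ref{lP2} and~\ref{lP3},
$$
|\tilde r|+\Big|\frac{d\tilde r}{dt}\Big|\le C_0\Big(\delta+\frac{\ln L}L\Big)\omega,\qquad |\tilde P|\le C_0\,\rho\,\omega ,
$$
where $C_0\ge1$ does not depend on $\delta$, $L$, $\rho\le1$, or $(P,r)$. Take $\delta=1/(2C_0)$. Take $L$ so large that the previous lemmas hold and $C_0L^{-1}\ln L\le1/2$. Finally, take $\rho_0=\delta/C_0$. Then $\cT$ maps $\cK$ into itself.

The map $\cT$ is continuous by Lemmas~\ref{lP1}--\ref{lP3} and \eqref{eqrdot}. The functions $\tilde P$ are equicontinuous by Lemma~\ref{lP3}. The functions $d\tilde r/dt$ are equicontinuous on compact intervals by the first equality in \eqref{eqrdot}, because $a_j$, $w$, and their time derivatives are bounded uniformly over $\cK$. By the Arzel\`a--Ascoli theorem, $\cT(\cK)$ is relatively compact.

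The set $\cK$ is a nonempty closed convex subset of a Fr\'echet space. The Schauder--Tychonoff theorem \cite{GD} states that a continuous self-map of such a set with relatively compact image has a fixed point.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{t1}}\label{secCompletion}

\subsubsection{Small density}

Let $\rho\le\rho_0$, and let $(P,r)$ be a fixed point. The equality $\tilde r=r$ and \eqref{eqConstraint} give $\overline w=M$. Hence $\overline{w_t}=0$, and integrating \eqref{eqP2} over $x$ gives $s=\overline{\sigma(w)}$.

Let $p$ be the solution of $p_{xx}=w_t$ with $p_x=0$ at $x=0,1$ and $\overline p=0$. Then $p$, $p_x$, and $p_{xx}$ are continuous. For $n\ge1$, equation \eqref{eqP2} yields
$$
-\mu_n\widehat p_n=\widehat P_n-\widehat{\sigma(w)}_n .
$$
Since $P=H[\partial_t\sigma(w)]$, the right-hand side has the time derivative $-\mu_n\widehat P_n/\rho$. Thus $\rho\,\partial_t\widehat p_n=\widehat P_n$ for all $n\ge1$. Both $p$ and $P$ have zero mean, so
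$$
\rho p(x,t)=\rho p(x,0)+\int_0^tP(x,\tau)\,d\tau .
$$
It follows that $\rho p_t=P=p_{xx}+\sigma(w)-\overline{\sigma(w)}$. Therefore $(w,p)$ is a solution.

The first relation in \eqref{eqAsymp} follows from \eqref{eqP1est}, because $\theta(t)-\vartheta(t)=O(1/(t\ln t))$ for fixed $L$. For the second, note that $R(x,t)=j$ for $x\in\Omega_j$ outside a set of total measure $m_1+m_3\le C\ep$. Moreover, $|a_j-z_j(s)|\le C|\dot a_j|\le C\omega$. It remains to use \eqref{eqP2a}.

\subsubsection{Arbitrary density}

Given $\rho>0$, choose an integer $N$ with $\rho/N^2\le\rho_0$. Let $(w,p)$ be the solution just constructed for the density $\rho/N^2$. Let $\phi$ be the even $2$-periodic function with $\phi(x)=x$ on $[0,1]$, and set
$$
w^N(x,t)=w(\phi(Nx),t),\qquad p^N(x,t)=N^{-2}p(\phi(Nx),t).
$$
The Neumann conditions for $p$ ensure that $p^N$ is of class $C^2$ in $x$ and satisfies the Neumann conditions as well. The map $x\mapsto\phi(Nx)$ preserves Lebesgue measure on $[0,1]$. Hence $(w^N,p^N)$ solves \eqref{eqSystem} with density $\rho$ and has the same mean stress. Relations \eqref{eqAsymp} hold with $\Omega_j$ replaced by their preimages under this map. \qed

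\section{Proof of Theorem \ref{t2}}\label{secProof2}

In this section, $(w,p)$ is an arbitrary solution, and constants may depend on it. We set $q=w-\rho p$ and $v=s-\sigma(w)$, so that $q_t=v=w_t-P$.

\subsection{Proof of Theorem \ref{thRelax}}\label{secRelax}

Let $W'=\sigma$; the function $W$ is bounded below. System \eqref{eqSystem} implies
$$
\frac d{dt}\int_0^1\Big(\frac\rho2\,p_x^2+W(w)\Big)dx=-\|w_t\|_2^2 .
$$
Hence $\|w_t\|_2\in L^2(1,\infty)$, and $\|p\|_\infty\le\|p_x\|_2$ is bounded.

If $y-y'>z_3(s_+)-z_1(s_-)$, then $y>z_3(s_+)$ or $y'<z_1(s_-)$. In both cases, $\sigma(y)>\sigma(y')$. Since $p$ is bounded, the difference $q(x,t)-q(x',t)$ therefore decreases whenever it exceeds a certain constant. Together with $\overline q=M$, this shows that $q$ and $w$ are bounded.

Put $f=\sigma'(w)w_t$. Differentiating $\widehat P_n=-\mu_n\widehat p_n+\widehat{\sigma(w)}_n$ gives $\partial_t\widehat P_n=-\mu_n\widehat P_n/\rho+\widehat f_n$. Solving these equations and using the Cauchy--Schwarz and Bessel inequalities, we obtain, for $t>1$,
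$$
\|P(\cdot,t)\|_\infty\le K(t-1)\|P(\cdot,1)\|_2+C\int_1^tK(t-\tau)\|w_t(\cdot,\tau)\|_2\,d\tau ,
$$
where $K(t)=\big(2\sum_{n\ge1}e^{-2\mu_nt/\rho}\big)^{1/2}$. The function $K$ decays exponentially and belongs to $L^1\cap L^2(0,\infty)$. So $\|P\|_\infty\in L^2(1,\infty)$ by Young's inequality. Also $\|P\|_\infty\to0$, since a convolution of two $L^2$ functions vanishes at infinity.

By \eqref{eqRelay}, $w_t$ is bounded for $t\ge1$, so $v(x,\cdot)$ is Lipschitz there. Moreover, $\int_1^\infty\|v\|_2^2\,dt<\infty$. Thus, for almost every $x$, the function $v(x,\cdot)$ is square integrable and tends to zero. By dominated convergence, $\|v\|_2\to0$, and hence $\|w_t\|_2\to0$. \qed

\subsection{Observation intervals}

Suppose that $s(t)$ has a limit $s_\infty$. For almost every $x$, the continuous function $w(x,\cdot)$ then approaches the finite set $\sigma^{-1}(s_\infty)$. It therefore has a limit, and the solution converges. From now on, we assume that
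\begin{equation}\label{eqOsc}
s_*:=\liminf_{t\to\infty}s(t)<\limsup_{t\to\infty}s(t)=:s^*,
\end{equation}
and we show that $M$ is degenerate.

If $\gamma\in(s_*,s^*)$ and $\gamma>s_+$, choose $t_n\to\infty$ with $s(t_n)=\gamma$. Then $w(x,t_n)\to z_3(\gamma)$ almost everywhere, so $z_3(\gamma)=M$. This cannot hold for an interval of values $\gamma$. Hence $s^*\le s_+$, and similarly $s_*\ge s_-$.

Let $J=[s_1,s_2]\subset(s_*,s^*)$ with $s_1<s_2$. An \emph{up-crossing} of $J$ is a time interval on which $s$ stays in $J$, starting at $s_1$ and ending at $s_2$. A \emph{down-crossing} is defined symmetrically. Both occur at arbitrarily late times, and they serve as our observation intervals.

We now let $R(x,t)$ denote the actual state of the point $x$ and $\ell_j(t)$ the measure of $\{x:R(x,t)=j\}$. For $s(t)\in J$, the analogue of \eqref{eqG} is
$$
G(t)=\sum_j\ell_j(t)z_j(s(t))-M=\int_0^1\big(z_R(s)-w\big)\,dx .
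$$
By \eqref{eqQuot} and Theorem~\ref{thRelax},
\begin{equation}\label{eqClose}
\|w-z_R(s)\|_1\le C\|v\|_1\to0\quad\text{as } t\to\infty,\ s(t)\in J .
\end{equation}

\begin{lemma}\label{lFractions}
There are $\lambda_1,\lambda_2,\lambda_3\ge0$ with sum $1$ such that $\sum_j\lambda_jz_j=M$ on $(s_*,s^*)$. For every $J$ as above, $\ell_j(t)\to\lambda_j$ as $t\to\infty$ within crossings of $J$.
\end{lemma}

\begin{proof}
Let $\Delta_n$ be crossings of $J$ whose left endpoints tend to infinity. A point that changes its state during $\Delta_n$ has $\sigma(w)\in\{s_-,s_+\}$ at that moment. Then $|v|$ is at least the distance from $J$ to $\{s_-,s_+\}$. Since $v(x,t)\to0$ for almost every $x$, the measure of such points tends to zero. Hence the oscillation of $\ell_j$ on $\Delta_n$ tends to zero.

Along a subsequence, $\ell_j\to\lambda_j$ uniformly on $\Delta_n$ for some $\lambda_j\ge0$ with sum $1$. The function $s$ takes each value $\gamma\in J$ on $\Delta_n$, so \eqref{eqClose} gives $\sum_j\lambda_jz_j(\gamma)=M$ on $J$.

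At most one triple with sum $1$ has this property on a given interval. Indeed, the difference $(\nu_1,\nu_2,\nu_3)$ of two such triples satisfies $\nu_1(z_2-z_1)=\nu_3(z_3-z_2)$. By \eqref{eqBranches}, the ratio $(z_3-z_2)/(z_2-z_1)$ is positive and strictly increasing, so $\nu_1=\nu_3=0$. Thus $\lambda_j$ depend neither on the subsequence nor on $J$.
\end{proof}

The next lemma says that the stress can cross $J$ only in the direction given by $G$.

\begin{lemma}\label{lDrift}
On every sufficiently late up-crossing of $J$, the integral of $G$ is positive. On every sufficiently late down-crossing, it is negative.
\end{lemma}

\begin{proof}
Take a compact interval $J'\subset(s_-,s_+)$ containing $J$ in its interior. Take $F\in C^2(\bbR)$ with $F'=1/\sigma'$ on the three disjoint intervals $z_j(J')$. For $s\in J$,
\begin{equation}\label{eqTaylor}
\big|F'(w)v-(z_R(s)-w)\big|\le Cv^2 .
\end{equation}
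If $\sigma(w)\in J'$, this is Taylor's formula for $z_R$ at the point $\sigma(w)$. Otherwise, $|v|$ is bounded away from zero, while the left-hand side is bounded.

Set $\Phi(t)=\int_0^1F(q)\,dx$, so that $\dot\Phi=\int_0^1F'(q)v\,dx$. We have $|F'(q)-F'(w)|\le C\|p\|_\infty\le C\|w_t\|_2$. Hence \eqref{eqTaylor} gives
$$
|\dot\Phi-G|\le C\big(\|v\|_2^2+\|w_t\|_2^2\big)\quad\text{whenever } s(t)\in J .
$$
The right-hand side is integrable over $(1,\infty)$. Thus the integral of $G$ over a late crossing equals the increment of $\Phi$ up to $o(1)$.

By \eqref{eqClose} and Lemma~\ref{lFractions}, $\Phi(t)=\Psi(s(t))+o(1)$ on late crossings, where $\Psi(\gamma)=\sum_j\lambda_jF(z_j(\gamma))$. Since $\Psi'=\sum_j\lambda_j(z_j')^2>0$ on $J$, the lemma follows.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{t2}}

It remains to show that all $\lambda_j$ in Lemma~\ref{lFractions} are positive. We have $\sum_j\lambda_jz_j'=0$ on $(s_*,s^*)$, so $\lambda_2>0$ by \eqref{eqBranches}. Replacing $w$, $p$, and $\sigma(y)$ by $-w$, $-p$, and $-\sigma(-y)$ interchanges states $1$ and $3$. It therefore suffices to exclude $\lambda_1=0$.

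Suppose that $\lambda_1=0$. Then $\lambda_2z_2'+\lambda_3z_3'=0$ on $(s_*,s^*)$. As $\gamma\to s_+$, we have $z_2'(\gamma)\to-\infty$, while $z_3'$ stays bounded. Hence $s^*<s_+$, and $s+P<s_+$ for all large $t$. By Lemma~\ref{lImmortal}, state $1$ is eventually immortal, so $\ell_1$ is eventually nondecreasing. Since it tends to $\lambda_1=0$ along crossings, it vanishes for all large $t$. For such $t$, whenever $s(t)\in J$,
\begin{equation}\label{eqGtwo}
G(t)=\big(\ell_3(t)-\lambda_3\big)\big(z_3(s(t))-z_2(s(t))\big).
\end{equation}

Take a late moment at which $s>s_2$. Let $t'$ be the last moment before it, and $t''$ the first moment after it, at which $s=s_1$. By \eqref{eqOsc}, we can make $t'$ arbitrarily large. The interval $[t',t'']$ begins with an up-crossing of $J$ and ends with a down-crossing.

On this interval, $s\ge s_1>s_-$. Hence $s+P>s_-$ there if $t'$ is large, so state $3$ is immortal and $\ell_3$ is nondecreasing on $[t',t'']$. By Lemma~\ref{lDrift} and \eqref{eqGtwo}, $\ell_3>\lambda_3$ at some moment of the up-crossing. Then $\ell_3>\lambda_3$, and hence $G>0$, throughout the down-crossing. This contradicts Lemma~\ref{lDrift}.

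Thus all $\lambda_j$ are positive, and $M$ is degenerate with $I=(s_*,s^*)$. \qed

\section{Proof of Theorem \ref{t3}}\label{secProof3}

For equation \eqref{eqDiff}, only Problem 3 changes. We replace the first formula in \eqref{eqT} by
$$
\tilde P(x,t)=\sum_{n=1}^\infty\frac{2\rho}{\rho+\mu_n}\,\widehat{\sigma(w)}_n(t)\cos(n\pi x).
$$
For $n\ge1$, equation \eqref{eqP2} shows that $\widehat{\sigma(w)}_n$ is the $n$th coefficient of $P-w_t$. By \eqref{eqK} and \eqref{eqP2b}, it is bounded by $C\omega$. Hence $|\tilde P|\le C\rho\omega$. The series converges uniformly, and each term is Lipschitz in $(x,t)$, in both cases uniformly over $\cK$. So the proof of Lemma~\ref{lFixed} applies.

At a fixed point, $\overline w=M$ and $s=\overline{\sigma(w)}$ as before, and $-\mu_n\widehat P_n=\rho\,\partial_t\widehat w_n$ for $n\ge1$. This means that $P_{xx}=\rho w_t$ and $P_x=0$ at $x=0,1$. Since $s+P=\sigma(w)+w_t$, the function $w$ solves \eqref{eqDiff}. The asymptotics and the passage to arbitrary $\rho$ are the same as in Section~\ref{secCompletion}.

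For equation \eqref{eqQuasi}, we take $\tilde P=0$ in \eqref{eqT}. A fixed point then gives the solution required in Theorem~\ref{t1}. The proof of Theorem~\ref{t2} applies with $P=0$ and $q=w$, all terms containing $p$ being omitted. \qed

\begin{remark}
The oscillating solutions constructed here are special, since a set of measure $\lambda_2$ stays in the unstable phase forever. By Lemma~\ref{lFractions} and \eqref{eqBranches}, a positive fraction of unstable phase is present on the late crossings of every non-convergent solution of \eqref{eqVisco}. We have not proved that the initial data in Theorem~\ref{t1} can be taken smoother than $C^1$, or that Theorem~\ref{t2} extends to equation \eqref{eqDiff}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{An}
Andrews G (1980) On the existence of solutions to the equation $u_{tt}=u_{xxt}+\sigma(u_x)_x$. J Differential Equations 35: 200--231.

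\bibitem{AB}
Andrews G, Ball JM (1982) Asymptotic behaviour and changes of phase in one-dimensional nonlinear viscoelasticity. J Differential Equations 44: 306--341.

\bibitem{BHJPS}
Ball JM, Holmes PJ, James RD, Pego RL, Swart PJ (1991) On the dynamics of fine structure. J Nonlinear Sci 1: 17--70.

\bibitem{BS}
Ball JM, \c{S}eng\"ul Y (2015) Quasistatic nonlinear viscoelasticity and gradient flows. J Dynam Differential Equations 27: 405--442.

\bibitem{Da}
Dafermos CM (1969) The mixed initial-boundary value problem for the equations of nonlinear one-dimensional viscoelasticity. J Differential Equations 6: 71--86.

\bibitem{Er}
Ericksen JL (1975) Equilibrium of bars. J Elasticity 5: 191--201.

\bibitem{FM}
Friesecke G, McLeod JB (1996) Dynamics as a mechanism preventing the formation of finer and finer microstructure. Arch Rational Mech Anal 133: 199--247.

\bibitem{GD}
Granas A, Dugundji J (2003) Fixed Point Theory. Springer.

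\bibitem{GMM}
Greenberg JM, MacCamy RC, Mizel VJ (1968) On the existence, uniqueness, and stability of solutions of the equation $\sigma'(u_x)u_{xx}+\lambda u_{xtx}=\rho_0u_{tt}$. J Math Mech 17: 707--728.

\bibitem{GR}
Gurevich P, Rachinskii D (2014) Pattern formation in parabolic equations containing hysteresis with diffusive thresholds. arXiv:1411.0269.

\bibitem{Lu}
Lunardi A (1995) Analytic Semigroups and Optimal Regularity in Parabolic Problems. Birkh\"auser.

\bibitem{NP}
Novick-Cohen A, Pego RL (1991) Stable patterns in a viscous diffusion equation. Trans Amer Math Soc 324: 331--351.

\bibitem{PP}
Park S, Pego RL (2025) Convergence and nonconvergence in a nonlocal gradient flow. J London Math Soc 111.

\bibitem{Pe87}
Pego RL (1987) Phase transitions in one-dimensional nonlinear viscoelasticity: admissibility and stability. Arch Rational Mech Anal 97: 353--394.

\bibitem{Pe92}
Pego RL (1992) Stabilization in a gradient system with a conservation law. Proc Amer Math Soc 114: 1017--1024.

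\end{thebibliography}

\end{document}
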